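\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Typical quadratic Julia sets have no spectral gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laplacians have been constructed on the Julia sets of several postcritically finite maps, and computations suggest that their eigenvalues have gaps, as on the Sierpi\'nski gasket. We determine which quadratic dendrite Julia sets carry a self-similar Laplacian with equal weights. For almost every parameter with respect to harmonic measure on the boundary of the Mandelbrot set, we prove that this Laplacian has no gaps: its eigenvalues are the values at the integers of a continuous singular function. Gaps do occur for a dense set of external angles.
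\end{abstract}

\maketitle

\section{Introduction}

Recall that a \emph{dendrite} is a locally connected continuum without simple closed curves. Suppose the Julia set $J$ of $f(z)=z^2+c$ is a dendrite, and let $\theta$ be the angle of an external ray landing at the critical value. The two preimages of this ray cut $J$ at the critical point into two halves $J_0$ and $J_1$. Each half is mapped homeomorphically onto $J$, and we write $g_a:J\to J_a$ for the inverse maps.

\begin{definition}
A \emph{balanced form} on $J$ is a resistance form $(\cE,\cF)$, in the sense of \cite{Ki2}, with the following properties. Its resistance metric induces the topology of $J$; a continuous function $u$ belongs to $\cF$ if and only if $u\circ g_0$ and $u\circ g_1$ do; and for some $\lambda>1$,
$$\cE(u)=\lambda\big(\cE(u\circ g_0)+\cE(u\circ g_1)\big).$$
\end{definition}

Together with the harmonic measure of $J$, a balanced form defines a \emph{Laplacian}, with eigenvalues $0=\mu_0<\mu_1\le\mu_2\le\cdots$. One says that the Laplacian has \emph{spectral gaps} if $\limsup \mu_{k+1}/\mu_k>1$.

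For Lebesgue almost every $\theta$, the parameter ray of angle $\theta$ lands at a polynomial $f_\theta$ whose Julia set is a dendrite, and the dynamical ray of angle $\theta$ lands at its critical value (\cite{GS}, \cite{Sm}; see also \cite{DF}). We denote by $h(\theta)$ the core entropy, whose definition is recalled in Section \ref{S:graph}. Our main result is the following.

\begin{theorem}\label{T:main}
For almost every $\theta$, the Julia set of $f_\theta$ carries a balanced form, unique up to scale. There is a continuous nondecreasing function $\Psi:[0,\infty)\to[0,\infty)$ such that
$$\mu_k=\Psi(k)\ \text{ for all }k,\qquad \Psi(2x)=2e^{h(\theta)}\,\Psi(x),\qquad \Psi'=0\ \text{ a.e.}$$
In particular $\mu_{k+1}/\mu_k\to1$, while $\mu_k/k^{1+h(\theta)/\log 2}$ has no limit.
\end{theorem}

Spectral gaps are one of the features that distinguish fractals from manifolds, and they improve the convergence of Fourier series \cite{St}. Whether Julia sets have them is a question raised by the numerical work of Strichartz and his collaborators (see \cite{FS}, \cite{ADS}, and especially \cite{SST}). The theorem answers it negatively for typical parameters on the boundary of the Mandelbrot set. The spectrum is nevertheless very irregular. Since $\Psi'=0$ almost everywhere, $k(\mu_{k+1}/\mu_k-1)$ tends to zero along a set of indices of density one, so most eigenvalues are much closer together than the mean spacing.

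\subsection{Strategy of proof}

Let $X_n$ be the Julia set, magnified so that it consists of $2^n$ copies of $J$. Then $X_{n+1}$ is obtained by gluing two copies of $X_n$ at the critical value. The new eigenvalues at each step are therefore those of $X_n$ with a Dirichlet condition at that point.

For a typical angle, there are infinitely many $n$ for which the critical value lies in a copy of $J$ hanging from the rest of $X_n$ by one point, and its positions in this copy are dense. Moving a Dirichlet point inside a hanging tree produces eigenvalues near every sufficiently large number. This rules out gaps.

For singularity, we show that the signs of the Green functions of the $X_n$ at the critical value give the binary digits of the density of states. Where the density of states has positive derivative these digits are equidistributed, so all limits of the Green functions are purely imaginary there. This cannot happen at two different points of a hanging tree.

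\subsection{Existence of the Laplacian}

For typical angles the critical orbit is dense in $J$, so the theory of post-critically finite fractals does not provide a Laplacian. We solve the existence problem for all quadratic dendrites.

We call $f$ \emph{primitively renormalizable} if there are a nondegenerate continuum $K\subset J$ and $p\ge2$ such that $K=-K$, $f^p(K)=K$, and $K,f(K),\dots,f^{p-1}(K)$ are pairwise disjoint. The small Julia set of a quadratic-like renormalization of primitive type has these properties. We shall use only this topological definition.

\begin{theorem}\label{T:exist}
Let $f$ be a quadratic polynomial whose Julia set $J$ is a dendrite. Then $J$ carries a balanced form if and only if $h(\theta)>0$ and $f$ is not primitively renormalizable. In this case the form is unique up to scale, and $\lambda=e^{h(\theta)}$.
\end{theorem}

No assumption is made on the recurrence of the critical point or on the growth of derivatives.

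\subsection{Angles with gaps}

The exceptional set in Theorem \ref{T:main} is dense.

\begin{theorem}\label{T:dyadic}
If $\theta\in(0,1)$ is a dyadic rational other than $1/2$, then the Julia set of $f_\theta$ carries a balanced form, and its Laplacian has spectral gaps.
\end{theorem}

On the other hand, each individual eigenvalue depends continuously on the angle (Proposition \ref{P:cont}). We do not classify all the angles with gaps, and we do not treat Julia sets which surround bounded Fatou components.

\subsection{Remarks}

Laplacians on polynomial Julia sets were constructed in \cite{RT}, \cite{FS}, \cite{ADS}, \cite{SST}. The term ``balanced form'' comes from \cite{CHQSS}, where existence and uniqueness are proved for a family of rational maps. These works concern maps which are postcritically finite, or conjugate to such maps on their Julia sets. A criterion for gaps on fully symmetric finitely ramified fractals is given in \cite{HSTZ}. For the spectra of the graphs associated with the basilica, see \cite{BGJRT}, \cite{BGDL}.

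The linear equations on pairs of postcritical points which appear below are those of W.~Thurston's entropy algorithm. From Tiozzo \cite{Ti} we take their extension to an infinite graph, the observation that returning to a distant vertex of this graph takes a long time, and the continuity of $h$. The metric we construct is an analogue of the constant slope model of an interval map \cite{MT}. Self-similar pseudometrics were related to kneading determinants by Kameyama \cite{Ka}, and the description of $J$ by its two halves can be found in \cite{BK}.

The comparison of counting functions at two scales is that of Kigami and Lapidus \cite{KL}. The idea that absolute continuity forces limiting Green functions to be purely imaginary is familiar from the work of Kotani and Remling on Jacobi matrices (see \cite{Re}); here the hypothesis concerns the density of states instead of a spectral measure. The mechanism which opens the gap in Theorem \ref{T:dyadic} is that of Schenker and Aizenman \cite{SA}.

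\subsection{An example}

Let $f(z)=z^2+i$, so that $\theta=1/6$. The critical orbit is $c_1=i$, $c_2=-1+i$, $c_3=-i$, $c_4=c_2$, with $c_1,c_2$ in one half and $c_3$ in the other. On a dendrite, the resistance metric $D$ of a balanced form is a length, which $f$ multiplies by $\lambda$. An arc joining the two halves is folded at the critical point. Hence
\begin{align*}
\lambda D(c_1,c_2)&=D(c_2,c_3),\\
\lambda D(c_2,c_3)&=D(c_3,c_1)+D(c_1,c_2),\\
\lambda D(c_1,c_3)&=2D(c_1,c_2),
\end{align*}
and $\lambda^3=\lambda+2$. When the critical orbit is infinite, so is the system of equations, and we shall need a solution which is both bounded and positive.

\section{Cells}\label{S:cells}

Throughout, $f$, $J$ and $\theta$ are as in the introduction, $c_k:=f^k(0)$, and $[x,y]$ denotes the arc in $J$ from $x$ to $y$. The critical point lies in $J$, so it is not periodic. Thus $c_k\ne c_0$ and $c_{k+1}\ne c_1$ for $k\ge1$, and $\theta\in(0,1)$ is not periodic under doubling.

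Let $\gamma:\mathbb{R}/\mathbb{Z}\to J$ be the landing map. It is continuous and onto, with $\gamma(2s)=f(\gamma(s))$ and $\gamma(\theta)=c_1$. We number the halves so that
$$J_1=\gamma\big([\tfrac{\theta}{2},\tfrac{\theta+1}{2}]\big),\qquad J_0=-J_1,\qquad J_0\cap J_1=\{c_0\}.$$
Then $c_1\in J_1$, and the fixed point $\beta:=\gamma(0)$ lies in $J_0$. The harmonic measure $\omega$ is the image of Lebesgue measure under $\gamma$. It has full support and no atoms, and $\omega=\frac12(g_0)_*\omega+\frac12(g_1)_*\omega$.

The \emph{itinerary} of $x$ is the sequence whose $n$th letter, $n\geq 1$, is the index of the half containing $f^{n-1}(x)$; to $c_0$ we assign the letter $0$. The \emph{kneading sequence} $\nu=\nu_1\nu_2\dots$ is the itinerary of $c_1$, so $\nu_1=1$. For a word $w=w_1\dots w_n$ put $g_w:=g_{w_1}\circ\dots\circ g_{w_n}$. The set $g_w(J)$ is a \emph{cell of level} $n$.

\begin{lemma}\label{L:junction}
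Let $w$ have length $n$, and suppose $x\in g_w(J)$ also lies in another cell of level $n$. Then $x$ lies in exactly two such cells, and $x=g_w(c_{j+1})$ for some $0\le j<n$ such that $w$ ends with $\nu_1\dots\nu_j$.
\end{lemma}

\begin{proof}
If the two words differ at the place $i$, then $f^{i-1}(x)=c_0$. This happens for at most one $i$. Moreover $f^i(x)=c_1$, so the claim holds with $j=n-i$.
\end{proof}

If the word $0^L$ occurs in $\nu$, let $n_L$ be the place where its first occurrence ends, and put
$$x_L:=c_{n_L+1}.$$

\begin{lemma}\label{L:hang}
The word $w=\nu_1\dots\nu_{n_L}$ does not end with $\nu_1\dots\nu_j$ for any $1\le j<n_L$. Consequently the cell $g_w(J)$ meets the other cells of its level only at $g_w(c_1)$. Moreover $c_1=g_w(x_L)$.
\end{lemma}

\begin{proof}
Suppose $w$ ends with $\nu_1\dots\nu_j$. As $\nu_1=1$, we have $j>L$. Then an occurrence of $0^L$ ends at the place $j<n_L$, a contradiction. The other claims follow from Lemma \ref{L:junction} and the definition of $\nu$.
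\end{proof}

\section{The graph of pairs}\label{S:graph}

The directed graph $\Gamma_\theta$ of \cite{Ti} has as vertices the pairs of integers $(i,j)$ with $1\le i<j$. For our non-periodic angles, its edges are as follows.
\begin{itemize}
\item If $\nu_i=\nu_j$, there is one edge $(i,j)\to(i+1,j+1)$.
\item If $\nu_i\ne\nu_j$, there are a \emph{forward} edge $(i,j)\to(1,j+1)$ and a \emph{backward} edge $(i,j)\to(1,i+1)$.
\end{itemize}
Let $C(n)$ be the number of closed paths of length $n$, counted with their starting vertex, and set
$$h(\theta):=\log\limsup_n C(n)^{1/n}.$$
Tiozzo defines the graph for every angle, and proves that $h$ is continuous on $\mathbb{R}/\mathbb{Z}$ and equals the entropy of $f_\theta$ on its Hubbard tree when $\theta$ is rational \cite{Ti}.

\subsection{The return operator}

For $k\ge1$ let $q(k):=\min\{j\ge1:\nu_j\ne\nu_{k+j}\}$, possibly infinite. A path from $(1,k+1)$ has no choice until its $q(k)$th step. That step leads backward to $(1,q(k)+1)$ or forward to $(1,k+q(k)+1)$. Put $k_0:=k$ and $k_{i+1}:=k_i+q(k_i)$, as long as this is finite. For $0<t<1$ define an operator on $\ell^\infty$ by
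\begin{equation}\label{E:A}
(A_ty)_k:=\sum_i t^{\,k_{i+1}-k}\,y_{q(k_i)} .
\end{equation}
Its entry $A_t(k,j)$ counts, with weight $t^{\text{length}}$, the paths from $(1,k+1)$ to $(1,j+1)$ whose last edge is their only backward edge.

The exponents in \eqref{E:A} are distinct, and the $i$th one is at least $q(k_i)$. Hence, for all $k$ and all $M\geq 0$,
\begin{equation}\label{E:tail}
\sum_{j>M}A_t(k,j)\le\frac{t^{M+1}}{1-t}.
\end{equation}
So $A_t$ is the norm limit of its truncations to finitely many columns, and is compact. Let $\rho(t)$ be its spectral radius.

\begin{proposition}\label{P:operator}
Let $0<t<1$.
\begin{enumerate}
\item If $\rho(t)>1$, then $h(\theta)>0$.
\item We have $\rho(t)=1$ if and only if $t=e^{-h(\theta)}$. In this case $A_t$ has a nonzero fixed vector with nonnegative entries.
\item If $A_t$ has a fixed vector with positive entries, then $t=e^{-h(\theta)}$.
\item If $y,y'$ are fixed vectors with positive entries, then for some $s>0$ the vector $y-sy'$ is nonnegative and has a zero entry.
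\end{enumerate}
\end{proposition}

\begin{proof}
Every closed path has a backward edge, since the other edges increase the second coordinate. Cutting closed paths after their backward edges gives
\begin{equation}\label{E:trace}
\sum_{n\ge1}\frac{C(n)}{n}\,t^n=\sum_{m\ge1}\frac{\Tr A_t^m}{m},
\end{equation}
where $\Tr$ is the sum of the diagonal entries. By \eqref{E:tail} we have $A_t(k,j)\le t^j/(1-t)$, so $\Tr A_t^m\le\|A_t^{m-1}\|\,t/(1-t)^2$. Thus if $\rho(t)<1$, then \eqref{E:trace} converges and $t\le e^{-h(\theta)}$.

The spectral radius is continuous on compact operators. So if $\rho(t)>1$, some finite principal submatrix of $A_t$ has spectral radius larger than $1$. Then \eqref{E:trace} diverges and $t\ge e^{-h(\theta)}$, which proves (1).

The function $\rho$ is continuous, and $\rho(st)\le s\rho(t)$ for $0<s<1$. With the two implications just proved, this gives the equivalence in (2). The fixed vector is provided by the Krein--Rutman theorem.

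A fixed vector shows that $\rho(t)\ge1$. If its entries are positive, every finite principal submatrix has spectral radius at most $1$. So $\rho(t)=1$, proving (3).

For (4), choose $M$ with $\varepsilon:=t^{M+1}/(1-t)<1$, and let $s:=\min_{j\le M}y_j/y_j'$. The negative part $z^-$ of $z:=y-sy'$ vanishes in the first $M$ places. From $z=A_tz$ and \eqref{E:tail} we get $\|z^-\|\le\varepsilon\|z^-\|$, so $z\ge0$.
\end{proof}

\begin{lemma}\label{L:positive}
If for some $L\ge1$ the first occurrence of $0^L$ in $\nu$ is followed by $00$, then $h(\theta)>0$.
\end{lemma}

\begin{proof}
Let $n=n_L$, and form the sequence $k_i$ starting from $k_0=1$. By Lemma \ref{L:hang}, $k_i<n$ implies $k_{i+1}\le n$. So the sequence passes through $n$. Since $q(n)=q(n+1)=1$, we obtain $\rho(t)\ge A_t(1,1)\ge t^n+t^{n+1}$. This exceeds $1$ for $t$ close to $1$.
\end{proof}

\section{Invariant metrics}\label{S:metric}

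Fix $0<t<1$. A bounded symmetric function $D:J\times J\to[0,\infty)$ is called \emph{invariant} if
\begin{equation}\label{E:inv}
D(x,y)=\begin{cases}
t\,D(fx,fy)&\text{if }x,y\text{ lie in the same half},\\
t\,\big(D(fx,c_1)+D(c_1,fy)\big)&\text{if }x\in J_0,\ y\in J_1.
\end{cases}
\end{equation}
The first formula forces $D(x,x)=0$. For a function vanishing on the diagonal, the two formulas agree when $x$ or $y$ is $c_0$.

\begin{lemma}\label{L:bijection}
The formula $y_k=D(c_1,c_{k+1})$ gives a bijection between invariant functions and nonnegative fixed vectors of $A_t$.
\end{lemma}

\begin{proof}
Let $D$ be invariant and $\eta(x):=D(c_1,x)$. If the itineraries of $x$ and $x'$ first differ at the place $n$, then
\begin{equation}\label{E:Dfrometa}
D(x,x')=t^n\big(\eta(f^nx)+\eta(f^nx')\big),
\end{equation}
and $D(x,x')=0$ if they never differ. In particular, if the itinerary of $x$ first differs from $\nu$ at the place $n$, then
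\begin{equation}\label{E:eta}
\eta(x)=t^n\big(y_n+\eta(f^nx)\big),
\end{equation}
and $\eta(x)=0$ if it never does. Iterating \eqref{E:eta} expresses $\eta$ as a convergent series in the entries of $y$. For $x=c_{k+1}$ this series is $(A_ty)_k$. So $y$ is fixed and determines $D$.

Conversely, given a nonnegative fixed vector $y$, define $\eta$ by this series and $D$ by \eqref{E:Dfrometa}. Then $\eta\le\|y\|\,t/(1-t)$ and $\eta(c_{k+1})=y_k$. Hence $D(c_1,x)=\eta(x)$ by \eqref{E:eta}, and \eqref{E:inv} follows.
\end{proof}

\begin{lemma}\label{L:additive}
An invariant function $D$ is a continuous pseudometric, and $D(x,y)=D(x,z)+D(z,y)$ whenever $z\in[x,y]$.
\end{lemma}

\begin{proof}
For $z\in[x,y]$ put $\delta(x,z,y):=D(x,z)+D(z,y)-D(x,y)$. If $x,y$ lie in the same half, so does $z$, and $\delta(x,z,y)=t\,\delta(fx,fz,fy)$. Otherwise we may assume $z\in[x,c_0]$, and then $\delta(x,z,y)=t\,\delta(fx,fz,c_1)$. In both cases the new middle point lies between the other two. Thus $\sup|\delta|\le t\sup|\delta|$, and $\delta=0$.

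The triangle inequality follows by considering the center of the tripod spanned by three points. The cells of level $n$ containing a given point form a neighborhood of it, and have $D$-diameter at most $t^n\sup D$. This gives continuity.
\end{proof}

\subsection{Renormalization}

We use two known facts. A nondegenerate continuum in a connected, locally connected polynomial Julia set cannot have pairwise disjoint forward images \cite{BL}. A compact metric space which admits an expanding homeomorphism onto itself is finite \cite[\S18]{Mi}.

\begin{lemma}\label{L:degenerate}
If an invariant function $D\not\equiv0$ is not a metric, then $f$ is primitively renormalizable.
\end{lemma}

\begin{proof}
By Lemma \ref{L:additive}, the classes of the relation $D(x,y)=0$ are continua. By \eqref{E:inv}, the class of $c_0$ is symmetric and $f$ maps each class onto a class. Some class is nondegenerate, and so are its images. These images are not pairwise disjoint, so there is a cycle of distinct nondegenerate classes $K_0,\dots,K_{p-1}$.

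Suppose that none of them contains $c_0$. Then each $K_i$ lies in one half, and $f^{-1}(K_{i+1})$ is the disjoint union of $K_i$ and $-K_i$. So doubling maps $\gamma^{-1}(K_i)$ bijectively onto $\gamma^{-1}(K_{i+1})$. It follows that $\gamma^{-1}(K_0)$ is finite, which is absurd.

We may therefore assume $c_0\in K_0$, so that $K_0=-K_0$. If $p=1$, then $K_0$ is completely invariant, so $K_0=J$ and $D\equiv0$. Hence $p\ge2$.
\end{proof}

\begin{lemma}\label{L:obstruction}
If there is an invariant metric, then $f$ is not primitively renormalizable.
\end{lemma}

\begin{proof}
Suppose $K$ and $p$ are as in the definition, and let $K_i:=f^i(K)$, with indices modulo $p$. Then $c_0\in K_0$, and every other $K_i$ lies in one half. So $K$ is the union of two copies of itself, scaled by $t^p$ and meeting at $c_0$. Thus $\diam K\le2t^p\diam K$, that is, $t^p\ge1/2$.

For $i\ne j$ let $\ell(i,j):=\dist(K_i,K_j)>0$, and let $\ell_*:=\min_{j\ne1}\ell(1,j)$. Call $\{i,j\}$ \emph{split} if $i,j\ne0$ and $K_i,K_j$ lie in different halves. By \eqref{E:inv},
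$$\ell(i,j)\ge2t\,\ell_*\ \text{ if $\{i,j\}$ is split},\qquad \ell(i,j)=t\,\ell(i+1,j+1)\ \text{ otherwise}.$$
When $i=0$, we use here that the point of $K_0$ nearest to $K_j$ lies in the same half as $K_j$, and that each half of $K_0$ maps onto $K_1$.

Choose $j$ with $\ell(1,j)=\ell_*$, and consider the pairs $\{1+n,j+n\}$ for $0\le n<p$. One of them is split, since otherwise $\ell_*=t^p\ell_*$. The last one contains the index $0$, so the first split pair has $n\le p-2$. Hence $\ell_*\ge2t^{p-1}\ell_*$. We get $t^{p-1}\le1/2\le t^p$, a contradiction.
\end{proof}

\subsection{From metrics to forms}

On a compact $\mathbb{R}$-tree $(X,d)$, consider the continuous functions $u$ which are absolutely continuous on arcs and have finite energy $\cE(u):=\int|u'|^2$, where the integral is taken with respect to length. This is a resistance form whose resistance metric is $d$ (\cite{Ki1}; see also \cite{AEW}). In particular,
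\begin{equation}\label{E:holder}
|u(x)-u(y)|^2\le d(x,y)\,\cE(u).
\end{equation}
We also recall that a resistance form is determined by its resistance metric \cite[\S2.3]{Ki2}.

\begin{proof}[Proof of Theorem \ref{T:exist}]
Suppose $h(\theta)>0$ and $f$ is not primitively renormalizable. By Proposition \ref{P:operator}(2) and Lemmas \ref{L:bijection}--\ref{L:degenerate}, there is an invariant metric $D$ with $t=e^{-h(\theta)}$. It is continuous on the compact space $J$ and additive along arcs, so it induces the topology and makes $J$ an $\mathbb{R}$-tree. The maps $g_a$ are similarities of ratio $t$. Hence the energy of $(J,D)$ is balanced, with $\lambda=1/t$.

Conversely, let $(\cE,\cF)$ be balanced. Its resistance metric is
$$R(x,y)=\sup_u\frac{|u(x)-u(y)|^2}{\cE(u)}.$$
The map $u\mapsto(u\circ g_0,u\circ g_1)$ identifies $\cF$ with the pairs of elements of $\cF$ which agree at $c_1$. Maximizing over such pairs shows that $R$ satisfies \eqref{E:inv} with $t=1/\lambda$. It is bounded because $J$ is compact, and its fixed vector has positive entries. So $\lambda=e^{h(\theta)}$ by Proposition \ref{P:operator}(3), and $f$ is not primitively renormalizable by Lemma \ref{L:obstruction}.

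Finally, let $y,y'$ be the vectors of two balanced forms, and take $s$ as in Proposition \ref{P:operator}(4). The invariant function given by $y-sy'$ is not a metric, so it vanishes by Lemma \ref{L:degenerate}. The two resistance metrics are therefore proportional, and so are the forms.
\end{proof}

\section{Counting eigenvalues}\label{S:count}

\subsection{Green functions}

From now on a \emph{tree} is a compact $\mathbb{R}$-tree $X$ with a finite measure which has full support and no atoms. For $s>0$ put $Q_s(u):=\cE(u)+s\|u\|_2^2$. By \eqref{E:holder}, $\sup u^2\le C_sQ_s(u)$ for some constant $C_s=C_s(X)$, and the operator $\Delta\ge0$ associated with $\cE$ has compact resolvent. If $(\varphi_k)$ is an orthonormal basis of real eigenfunctions, with eigenvalues $E_k$, set
$$G_X(x,y;z):=\sum_k\frac{\varphi_k(x)\varphi_k(y)}{E_k-z},\qquad G_X(x;z):=G_X(x,x;z).$$
These functions are meromorphic in $z\in\mathbb{C}$ and real on the real axis. The function $G_X(\cdot,x;-s)$ represents evaluation at $x$ for the inner product $Q_s$. Therefore
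\begin{gather}
G_X(x;-s)=\max\{u(x)^2:Q_s(u)\le1\},\label{E:variational}\\
Q_s\big(G_X(\cdot,x;-s)-G_X(\cdot,x';-s)\big)\le d(x,x').\label{E:move}
\end{gather}

Let $\Delta_x$ be the operator obtained by restricting $\cE$ to functions which vanish at $x$. We call its spectrum the \emph{Dirichlet spectrum at} $x$. We recall the standard facts on such rank one conditions (see e.g.\ \cite{GeS}). The resolvent of $\Delta_x$ has kernel
\begin{equation}\label{E:krein}
G_X(y,y';z)-\frac{G_X(y,x;z)\,G_X(x,y';z)}{G_X(x;z)}.
\end{equation}
The eigenvalues of $\Delta$ and $\Delta_x$ interlace. If $E$ lies in neither spectrum, then $\Delta$ has one more eigenvalue below $E$ than $\Delta_x$ when $G_X(x;E)<0$, and the same number when $G_X(x;E)>0$.

\begin{lemma}\label{L:stable}
For all $x,x'\in X$,
$$\big\|(\Delta_x+1)^{-1}-(\Delta_{x'}+1)^{-1}\big\|\le4\left(\frac{d(x,x')}{G_X(x;-1)}\right)^{1/2}.$$
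\end{lemma}

\begin{proof}
By \eqref{E:krein}, $(\Delta_x+1)^{-1}=(\Delta+1)^{-1}-e_x\otimes e_x$, where $e_x$ is $G_X(\cdot,x;-1)$ normalized so that $Q_1(e_x)=1$. By \eqref{E:move}, the $Q_1$-norm of $e_x-e_{x'}$ is at most $2(d(x,x')/G_X(x;-1))^{1/2}$. The $Q_1$-norm dominates the $L^2$-norm, so the claim follows.
\end{proof}

\subsection{The density of states}

Suppose now that $J$ carries a balanced form, with resistance metric $D$, and put $\tau:=2\lambda$. Let $X_n$ be $J$ with the metric $\lambda^nD$ and the measure $2^n\omega$. Its cells of level $n$ are exact copies of $X_0$, which we call \emph{unit cells}. Its eigenvalues are $\tau^{-n}\mu_k$. Let $N(E):=\#\{k\geq 0:\mu_k\le E\}$.

\begin{proposition}\label{P:ids}
The spectrum of $X_{n+1}$ is the union, with multiplicities, of the spectrum of $X_n$ and the Dirichlet spectrum of $X_n$ at $c_1$. The limit $\cN(E):=\lim_n2^{-n}N(\tau^nE)$ exists for all $E\ge0$, and
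\begin{equation}\label{E:ids}
\cN(\tau E)=2\cN(E),\qquad N(E)-1\le\cN(E)\le N(E).
\end{equation}
\end{proposition}

\begin{proof}
The tree $X_{n+1}$ consists of two copies of $X_n$, glued at their points $c_1$ and exchanged by $x\mapsto-x$. Splitting functions into even and odd parts gives the first claim. By interlacing, $\xi(E):=2N(E)-N(\tau E)$ is $0$ or $1$. So
$$\cN(E)=N(E)-\sum_{n\ge0}2^{-n-1}\xi(\tau^nE),$$
and \eqref{E:ids} follows.
\end{proof}

The nondecreasing function $\cN$ is the \emph{integrated density of states}. Let
$$S:=\{E>0:\ 0<\cN'(E)<\infty\}.$$
We shall use twice the following classical fact: if $F$ is monotone and $Z$ is a null set, then $F'=0$ almost everywhere on $F^{-1}(Z)$.

\begin{proposition}\label{P:imaginary}
Suppose that, along a sequence $n\to\infty$, the functions $G_{X_n}(c_1;\cdot)$ converge locally uniformly on $\mathbb{C}\setminus[0,\infty)$ to $G\not\equiv0$. Then $\operatorname{Re}G(E+i0)=0$ for almost every $E\in S$.
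\end{proposition}

\begin{proof}
The error $e:=N-\cN$ lies in $[0,1]$ and satisfies $e(\tau E)=2e(E)-\xi(E)$. So if $\cN(E)$ is not a dyadic rational, then
$$\xi(\tau^nE)=\chi\big(2^n\cN(E)\big),$$
where $\chi$ is the indicator function of $(0,\frac12)+\mathbb{Z}$. For a bounded measurable $S'\subset S$, the image under $\cN$ of Lebesgue measure on $S'$ is absolutely continuous. By the Riemann--Lebesgue lemma, $\int_{S'}\xi(\tau^nE)\,dE\to|S'|/2$.

On the upper half-plane, $\arg G_{X_n}(c_1;\cdot)$ is harmonic with values in $[0,\pi]$. By the rank one facts above, its boundary values are $\pi\xi(\tau^nE)$ almost everywhere. The limit $G$ has no zeros by Hurwitz's theorem, so the arguments converge to $\arg G$. Their boundary values then converge weak-$*$ in $L^\infty(\mathbb{R})$. Hence $\arg G(E+i0)=\pi/2$ almost everywhere on $S$. Since $\operatorname{Im}G\ge0$ on the upper half-plane, $G$ has finite boundary values almost everywhere, and the claim follows.
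\end{proof}

\section{Application to typical angles}\label{S:typical}

\subsection{From binary digits to hanging cells}

\begin{definition}
We say that $f$ is \emph{well sampled} if $0^L$ occurs in $\nu$ for every $L$, and every point of $J$ is a limit point of the sequence $(x_L)$.
\end{definition}

\begin{lemma}\label{L:ae}
For almost every $\theta$, the polynomial $f_\theta$ is well sampled.
\end{lemma}

\begin{proof}
We discard rational $\theta$ and regard the binary digits as fair coin tosses. For $L\ge2$, the number $2^{k-1}\theta$ is within $2^{-L}$ of an integer exactly when the digits in the places $k,\dots,k+L-1$ are all equal. Take the least such $k$, and write $2^{k-1}\theta\equiv2^{-L}a_L \pmod 1$ with $a_L\in(-1,1)$.

The sign of $a_L$ records whether these digits are zeros or ones. The fractional part of $a_L$ consists of the digits after the stopping time $k+L-1$. So $a_L$ is uniformly distributed. For an interval $U\subset(-1,1)$, the event that $a_L\in U$ infinitely often thus has probability at least $|U|/2$. This event is not affected by changing finitely many digits, so it has probability one. Hence $(a_L)$ almost surely accumulates at every point of $(-1,1)$.

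Now $\nu_k=0$ if and only if $2^{k-1}\theta$ lies in $\frac12(\theta-1,\theta)$ modulo $1$. Doubling maps this interval injectively onto $(\theta-1,\theta)$, which contains it. By induction, $\nu_k\dots\nu_{k+L-1}=0^L$ if and only if $2^{k-1}\theta$ lies in $2^{-L}(\theta-1,\theta)$ modulo $1$. This last interval is contained in $(-2^{-L},2^{-L})$. So whenever $a_L\in(\theta-1,\theta)$, the first occurrence of $0^L$ starts at the place $k$ chosen above, and $x_L=\gamma(a_L)$. As $\gamma$ is continuous and onto, the lemma follows.
\end{proof}

\begin{lemma}\label{L:sampledform}
If $f$ is well sampled, then $J$ carries a balanced form.
\end{lemma}

\begin{proof}
Some $x_L$ is so close to $\beta$ that its itinerary begins with $00$. So $h(\theta)>0$ by Lemma \ref{L:positive}. The critical orbit is dense in the connected set $J$, so it does not lie in a union of $p\ge2$ disjoint nonempty compact subsets of $J$. Hence $f$ is not primitively renormalizable, and Theorem \ref{T:exist} applies.
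\end{proof}

We say that a subtree $Y\subset X$ \emph{hangs at} $b\in Y$ if $Y\setminus\{b\}$ is open in $X$. In this language, Lemma \ref{L:hang} says the following.
\begin{itemize}
\item[$(*)$] For every $m\ge0$, the tree $X_{n_L+m}$ contains a copy of $X_m$ which hangs at its own point $c_1$. The point $c_1$ of $X_{n_L+m}$ is the point $x_L$ of this copy.
\end{itemize}

\subsection{Absence of gaps}

\begin{proposition}\label{P:nogaps}
If $f$ is well sampled, then $\cN$ is strictly increasing.
\end{proposition}

\begin{proof}
We first work on $X_0$. Let $\kappa>0$ be the least Dirichlet eigenvalue at $c_1$, with an eigenfunction $\varphi\ge0$. Fix $E>\kappa$ outside this Dirichlet spectrum, and put
$$u:=1+E(\Delta_{c_1}-E)^{-1}1.$$
Then $u(c_1)=1$, and $\cE(u,v)=E\langle u,v\rangle$ whenever $v(c_1)=0$. Moreover
$$\langle u,\varphi\rangle=\frac{\kappa}{\kappa-E}\,\langle1,\varphi\rangle<0.$$
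So $u(y)<0$ for some $y$, and $u(x)=0$ for some $x$ strictly between $c_1$ and $y$. Let $W$ be the component of $X_0\setminus\{x\}$ containing $y$. It does not contain $c_1$.

Let $X$ be any tree in which $X_0$ hangs at $c_1$. The function $u1_W$, extended by zero, is an eigenfunction of $\Delta_x$ on $X$ with eigenvalue $E$. Indeed, if $v(x)=0$, then $v1_W$ has finite energy and vanishes at $c_1$, so
$$\cE(u1_W,v)=\cE(u,v1_W)=E\langle u1_W,v\rangle.$$
Also $G_X(x;-1)$ has a positive lower bound independent of $X$. To see this, use in \eqref{E:variational} a fixed function on $X_0$ which vanishes at $c_1$ but not at $x$.

Now take $X=X_{n_L}$ as in $(*)$, along a sequence with $x_L\to x$. By Lemma \ref{L:stable}, the Dirichlet spectrum of $X_{n_L}$ at its point $c_1$ contains numbers tending to $E$. By Proposition \ref{P:ids}, these are eigenvalues of $X_{n_L+1}$.

The increasing union of the spectra of the $X_n$ is therefore dense in $(\kappa,\infty)$. It is invariant under division by $\tau$, so it is dense in $(0,\infty)$. Given $0\le a<b$, choose $n$ such that $X_n$ has two eigenvalues in $(a,b)$. Then \eqref{E:ids} gives
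$$2^n\cN(b)\ge N(\tau^nb)-1>N(\tau^na)\ge2^n\cN(a).\qedhere$$
\end{proof}

\subsection{Singularity}

We identify $X_m$ with the half $J_0$ of $X_{m+1}$, and write $b_m$ for the point $c_1$ of $X_m$. Thus $X_0\subset X_1\subset\cdots$. As $b_{m+1}\notin X_m$, the tree $X_j$ hangs at $b_j$ in every $X_m$ with $m\ge j$.

\begin{lemma}\label{L:limit}
Let $x\in X_0$. The functions $G_{X_m}(x;\cdot)$ converge locally uniformly on $\mathbb{C}\setminus[0,\infty)$ to a function $G_\infty(x;\cdot)\not\equiv0$. If $f$ is well sampled, then $G_\infty(x;\cdot)$ is also the limit of $G_{X_n}(c_1;\cdot)$ along a sequence $n\to\infty$.
\end{lemma}

\begin{proof}
Fix $s>0$. By \eqref{E:variational}, the numbers $G_{X_m}(x;-s)$ do not increase with $m$. Their limit is positive, as one sees by testing with a function on $X_1$ which vanishes at $b_1$.

Let $X$ be any tree in which $X_m$ hangs at $b_m$. We claim that
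\begin{equation}\label{E:local}
G_{X_m}(x;-s)^{1/2}-(C_s/m)^{1/2}\le G_X(x;-s)^{1/2}\le G_{X_m}(x;-s)^{1/2},
\end{equation}
where $C_s=C_s(X_0)$. The upper bound follows by restricting functions to $X_m$. For the lower bound, let $v\ge0$ attain the maximum in \eqref{E:variational} on $X_m$. The points $b_1,\dots,b_m$ lie in distinct unit cells, so $\sum_jv(b_j)^2\le C_s$. Choose $j$ with $v(b_j)\le(C_s/m)^{1/2}$. The function equal to $\max(v-v(b_j),0)$ on $X_j$ and to zero on the rest of $X$ has $Q_s\le1$. This proves \eqref{E:local}.

If $f$ is well sampled, choose for each $m$ an integer $L$ such that $x_L$, seen as a point of $X_m$, lies within $1/m$ of $x$. Put $n=n_L+m$. By $(*)$, \eqref{E:move} and \eqref{E:local}, the numbers $G_{X_n}(c_1;-s)$ have the same limit as $G_{X_m}(x;-s)$, for every $s>0$.

Finally, for every tree and every point, $|G_X(x;z)|\le C(z)\,G_X(x;-1)$, with $C(z)$ locally bounded on $\mathbb{C}\setminus[0,\infty)$. So both statements follow from Vitali's theorem.
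\end{proof}

\begin{proposition}\label{P:singular}
If $f$ is well sampled, then $\cN'=0$ almost everywhere.
\end{proposition}

\begin{proof}
Let $b=b_0$, and take $y\in X_0\setminus\{b\}$. By \eqref{E:krein},
\begin{equation}\label{E:twopoints}
G_{X_m}(y;z)-\psi(z)^2\,G_{X_m}(b;z)=\Phi(z),
\end{equation}
where $\psi(z)=G_{X_m}(y,b;z)/G_{X_m}(b;z)$ and $\Phi$ is the diagonal Green function of $\Delta_b$ at $y$.

Neither $\Phi$ nor $\psi$ depends on $m$. Indeed, the Dirichlet condition at $b$ decouples $X_0$ from the rest of $X_m$. Likewise $\psi(-s)$ is the value at $y$ of the function which minimizes $Q_s$ subject to $u(b)=1$, and this minimization decouples too. Both $\Phi$ and $\psi$ are meromorphic on $\mathbb{C}$ and real on $\mathbb{R}$, and $\Phi(-1)>0$.

Let $m\to\infty$ in \eqref{E:twopoints} and take boundary values. By Lemma \ref{L:limit} and Proposition \ref{P:imaginary}, the left-hand side has real part zero almost everywhere on $S$. So $\Phi$ vanishes almost everywhere on $S$. Its zeros are isolated, and hence $S$ is a null set.
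\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemma \ref{L:ae} we may assume that $f_\theta$ is well sampled. By Lemma \ref{L:sampledform} and Theorem \ref{T:exist}, there is a balanced form, unique up to scale, with $\tau=2e^{h(\theta)}$. Put
$$\Psi(x):=\inf\{E\ge0:\cN(E)\ge x\}.$$
This function is continuous by Proposition \ref{P:nogaps}, and $\Psi(2x)=\tau\Psi(x)$ by \eqref{E:ids}. Again by \eqref{E:ids}, we have $\cN(\mu_k)\ge k$, and $\cN(E)\le k$ for $E<\mu_k$. As $\cN$ is strictly increasing, it follows that $\Psi(k)=\mu_k$.

The map $\Psi$ sends Lebesgue measure to the measure $d\cN$, which by Proposition \ref{P:singular} is carried by a null set $Z$. So almost every $x$ lies in $\Psi^{-1}(Z)$, and $\Psi'=0$ almost everywhere.

Since $\Psi$ is positive and uniformly continuous on $[1,2]$, the scaling relation gives $\mu_{k+1}/\mu_k\to1$. If $\mu_k/k^{1+h(\theta)/\log2}$ had a limit, then $\Psi$ would be a positive multiple of $x^{1+h(\theta)/\log2}$, contrary to $\Psi'=0$.
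\end{proof}

\section{Other angles}

\subsection{Dyadic angles}

\begin{proof}[Proof of Theorem \ref{T:dyadic}]
For dyadic $\theta\in(0,1)$, the Julia set of $f=f_\theta$ is a dendrite and $\gamma(\theta)=c_1$ \cite{DH}. The critical orbit ends at $\beta$, so $P:=\{c_1,c_2,\dots\}$ is finite and $\nu$ ends in zeros. Thus $h(\theta)>0$ by Lemma \ref{L:positive}. A cycle of $p\ge2$ disjoint continua cannot contain the fixed point $\beta$, so $f$ is not primitively renormalizable. Hence a balanced form exists. We find a gap in three steps.

\smallskip
(1) \emph{A hanging subtree.} Let $T$ be the union of the arcs $[c_1,p]$, $p\in P$. Then $f(T)\subset T$, and $f$ is injective near each point of $P$. If $c_1$ were not an endpoint of $T$, no point of $P$ would be one, which is absurd. So the arcs $[c_1,p]$ with $p\ne c_1$ intersect in a nondegenerate arc $I$.

The interior of $I$ contains a branch point $b$ of $J$. Otherwise it would be open in $J$ and contain a cell, so that $J$ would be an arc; this happens only for $z^2-2$, that is, for $\theta=1/2$. Let $Y$ be the union of $\{b\}$ and the components of $J\setminus\{b\}$ which miss $T$.

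In $X_n$, let $B$ be the set of copies of $b$ in the unit cells. By Lemma \ref{L:junction}, unit cells meet only at copies of points of $P$. So a copy of $Y$ hangs at each point of $B$. We call \emph{pieces} these copies of $Y$, together with the closures of the components of the complement of their union. Each point of $B$ lies in three pieces.

\smallskip
(2) \emph{There are finitely many types of pieces.} Let $p\ne p'$ lie in $P$. Define the successors of the pair $\{p,p'\}$ to be $\{fp,fp'\}$ if the two points lie in the same half, and $\{c_1,fp\}$, $\{c_1,fp'\}$ otherwise. The arc $[p,p']$ is the union of copies, in cells of level one, of the arcs spanned by the successors.

Every pair has a descendant containing $\beta$. The other point of that pair eventually lies in $J_1$, since its orbit reaches $\beta$ through $-\beta$. So every pair has the descendant $\{c_1,\beta\}$, which is one of its own successors. As $b\in[c_1,\beta]$, there is an $m$ such that any two points of $P$ are separated in $X_m$ by a point of $B$.

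For $n\ge m$, the tree $X_n$ consists of copies of $X_m$, glued in pairs at points of $P$. A piece contains at most one of these gluing points. It is therefore a piece of $X_m$, or the union of two pieces of $X_m$ glued at a point of $P$. So, up to isomorphism, there are finitely many pieces $U$ with marked boundary $\partial U:=U\cap B$, independently of $n$.

\smallskip
(3) \emph{The gap.} Let $\kappa_j$ and $\psi_j$ be the eigenvalues and orthonormal eigenfunctions of a piece $U$, with Dirichlet conditions on $\partial U$. Suppose $E$ is not one of the $\kappa_j$, and $u$ satisfies the eigenvalue equation with eigenvalue $E$ on $U\setminus\partial U$. Let $v$ be the function of least energy with the same boundary values as $u$. Expanding $u-v$ in the $\psi_j$ gives
\begin{equation}\label{E:dtn}
\cE_U(u)-E\|u\|_U^2=\cE_U(v)-E\|v\|_U^2+E^2\sum_j\frac{\langle v,\psi_j\rangle^2}{E-\kappa_j}.
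\end{equation}

Let $\kappa$ be the least Dirichlet eigenvalue of $Y$ at $b$. By step (2), there is $\delta>0$ such that no piece has a Dirichlet eigenvalue in $(\kappa,\kappa+2\delta)$. Let $\kappa<E<\kappa+\delta$. The terms of \eqref{E:dtn} with $\kappa_j\le\kappa$ are nonnegative. So \eqref{E:dtn} is at least $-C\sum_{\partial U}u^2$, with $C$ independent of $U$ and $E$. When $U$ is a copy of $Y$, the function $v$ is constant and we may take $\psi_0\ge0$. We then gain a further term $c\,u(b)^2/(E-\kappa)$, with $c>0$.

If $u$ is an eigenfunction of $X_n$ with eigenvalue $E$, summing over the pieces yields
$$0\ge\Big(\frac{c}{E-\kappa}-3C\Big)\sum_{x\in B}u(x)^2 .$$
Decrease $\delta$ so that $c/\delta>3C$. Then $u$ vanishes on $B$, and hence on every piece, a contradiction. So no $\mu_k$ lies in $(\tau^n\kappa,\tau^n(\kappa+\delta))$ for $n\ge m$, and $\limsup\mu_{k+1}/\mu_k\ge1+\delta/\kappa$.
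\end{proof}

\subsection{Dependence on the angle}

The gaps just found are destroyed by arbitrarily small changes of $\theta$. No single eigenvalue detects this.

\begin{proposition}\label{P:cont}
Let $\theta_n\to\theta$, where all these angles belong to quadratic dendrites with balanced forms. Normalize the forms by $D(c_1,c_2)=1$. Then $\mu_k(\theta_n)\to\mu_k(\theta)$ for every $k$.
\end{proposition}

\begin{proof}
The orbit of $\theta$ avoids $\theta/2$ and $(\theta+1)/2$, so the kneading sequences converge letter by letter. By the continuity of $h$, the ratios $t_n=e^{-h(\theta_n)}$ tend to $t=e^{-h(\theta)}<1$.

Scale the fixed vectors $y^{(n)}$ to have norm one. By \eqref{E:tail}, there is an $M$ such that $\max_{j\le M}y_j^{(n)}$ is bounded away from zero. So every pointwise limit of these vectors is a nonzero, nonnegative fixed vector of the operator $A_t$ of $\theta$. By Lemma \ref{L:degenerate} and Theorem \ref{T:exist}, it is a positive multiple of the vector of $\theta$. Hence, with the normalization $y_1=1$, the vectors converge pointwise and boundedly.

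By \eqref{E:Dfrometa} and \eqref{E:eta}, the functions $D(\gamma(s),\gamma(s'))$ on $(\mathbb{R}/\mathbb{Z})^2$ then converge boundedly and almost everywhere. For any base point $o$, the reproducing kernel of $\cE$ on functions vanishing at $o$ is $\frac12\big(D(x,o)+D(o,y)-D(x,y)\big)$. So the numbers $1/\mu_k$, $k\ge1$, are the nonzero eigenvalues of the kernel $-\frac12D(\gamma(s),\gamma(s'))$, compressed to the functions of mean zero on the circle. These operators converge in Hilbert--Schmidt norm, and the proposition follows.
\end{proof}

\end{document}
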